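\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\pr}{pr}

\title[Exact finite-dimensional models of attractors]{Attractors of dissipative equations: exact finite-dimensional models and their continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37L30, 37B35; Secondary: 35Q30, 54F45}
\keywords{Global attractor, Finite-dimensional reduction, Basin of attraction, Navier--Stokes equations}

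\begin{document}

\begin{abstract}
Many dissipative partial differential equations have a global attractor $A$ of finite dimension. We address two questions: (1) is there a homeomorphism of some $\R^n$ whose global attractor is exactly a copy of $A$, with the same dynamics?, and (2) can it be chosen to follow the equation continuously as a parameter varies? We answer both affirmatively for maps that are injective on $A$ and have a standard covering property, in particular for every time-$T$ map of the two-dimensional Navier--Stokes equations. Earlier general constructions allowed the attractor of the model to be larger than $A$. In continuous time we obtain a time-periodic ordinary differential equation with unique solutions that reproduces the dynamics on $A$.
\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional Navier--Stokes equations, like many other dissipative equations, have a compact global attractor of finite dimension \cite{MP,Mane,Temam}. This is often summarized by saying that their long-time behaviour has finitely many degrees of freedom. However, the dimension of a set says little about the motion on it. The classical way to justify the summary is to construct an inertial manifold \cite{FST}. This requires a spectral gap or some substitute for it, and there are parabolic equations whose attractor lies in no finite-dimensional Lipschitz manifold \cite{EKZ}.

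Topological Dynamics offers a formulation that does not involve such manifolds. Let $f$ be the time-$T$ map of the equation and let $A$ be its global attractor, on which we suppose $f$ to be injective. We call a homeomorphism $H$ of $\R^n$ an \emph{exact model} if there is an embedding $e:A\longrightarrow\R^n$ such that $H\circ e=e\circ f$ and $e(A)$ is the global attractor of $H$. Thus the model has all the long-time behaviour of the equation, and no other. One is led to ask:
\begin{enumerate}
\item Do exact models exist?
\item When the equation depends on a parameter, can its models be chosen on a single phase space and vary continuously, through all the bifurcations?
\end{enumerate}

Question (1) and its continuous-time analogue have been studied since the 1990s; see \cite[Chapter 16]{Rbook}. Eden, Foias, Nicolaenko and Temam \cite[Chapter 10]{EFNT} reproduced the dynamics on $A$ by an ordinary differential equation whose solutions need not be unique. Robinson \cite{R99} constructed finite-dimensional maps whose attractors lie arbitrarily close to a copy of $A$. Pinto de Moura, Robinson and S\'anchez-Gabites \cite{PRS} did the same with uniquely solvable differential equations, under hypotheses on the Assouad dimension and on the vector field that are not known to hold for the Navier--Stokes equations. The closest result we know is that of Robinson and S\'anchez-Gabites \cite{RS}. For any $A$ of finite topological dimension they obtain a homeomorphism of $\R^n$ with $H\circ e=e\circ f$ whose attractor contains $e(A)$ and lies in a prescribed neighbourhood of it. They leave open whether equality can be achieved.

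We prove that it can whenever $f$ has the covering property of Definition~\ref{def:cover}, which is the usual route to the finite dimension of $A$. This settles question (1) for the two-dimensional Navier--Stokes equations, for every viscosity and every square-integrable force (Corollary~\ref{cor:NS}). No spectral gap is needed. We have not seen question (2) treated before. We answer it in the same generality, and also for local attractors, for which $\R^n$ is replaced by a manifold that does not depend on the parameter (Theorem~\ref{thm:main}).

No argument that uses only the set $A$ and the map $f|_A$ can succeed. A tree-like continuum has finite dimension and trivial shape, just as $A$ does, but may carry a homeomorphism without fixed points \cite{Bellamy}, whereas a global attractor in $\R^n$ always contains a fixed point. We therefore work with a whole trapping region. Barge and S\'anchez-Gabites \cite{BS} showed that an embedding of a trapping region into its interior can be completed, by a direct limit, to a homeomorphism with the same attractor, and that the resulting phase space is unchanged when the embedding is deformed. So it is enough to alter $f$, without changing its attractor, until it becomes an embedding of a finite-dimensional region. The new step is to make the range of $f$ finite-dimensional while preserving a whole basis of trapping neighbourhoods of $A$.

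Two things are not achieved here. Our hypothesis is stronger than the finite topological dimension assumed in \cite{RS}, and the differential equation that we obtain in continuous time is periodic, not autonomous.

Section~\ref{sec:prelim} recalls the completion of a basin of attraction and introduces the covering property. In Section~\ref{sec:collapse} we collapse a trapping region to finite dimension. The models are built in Section~\ref{sec:models}, and in Section~\ref{sec:NS} we apply the result to the Navier--Stokes equations. Section~\ref{sec:semi} deals with semiflows.

\section{Attractors, their completed basins and the covering property}\label{sec:prelim}

Let $P$ be a compact metric space and $f:P\longrightarrow P$ a continuous map. Its \emph{attractor} is $K=\bigcap_{k\geq0}f^k(P)$. By compactness $f(K)=K$ and the sets $f^k(P)$ eventually lie in any neighbourhood of $K$. Every set $S\subseteq P$ with $S\subseteq f(S)$ is contained in $K$. When $P$ lies in a larger space and $f(P)\subseteq\inte P$, we call $P$ a \emph{trapping region}. An attractor of a homeomorphism of a manifold is \emph{global} if it attracts every compact set. We shall use the following standard criterion.

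\begin{lemma}\label{lem:lyap}
A compact set $K\subseteq P$ with $f(K)=K$ is the attractor of $f$ if and only if there is a continuous function $V:P\longrightarrow[0,\infty)$ that vanishes exactly on $K$ and satisfies $V(f(x))<V(x)$ for $x\notin K$.
\end{lemma}

\begin{proof}
If $K$ is the attractor, then $d(x)=\sup_{k\geq0}\dist(f^k(x),K)$ is continuous, does not increase along orbits and tends to zero along them. Hence $V=\sum_{k\geq0}2^{-k}d\circ f^k$ has the required properties. Conversely, let $V$ attain its maximum over the attractor at $f(x)$, with $x$ in the attractor. Then $x\in K$, so the maximum is zero.
\end{proof}

Now let $U$ be a manifold without boundary and $H:U\longrightarrow U$ an embedding with relatively compact image. The \emph{completion} $\hat U$ is the direct limit of the sequence $U\to U\to\cdots$ whose arrows are all $H$. The next statement is the case we need of \cite[Proposition 2.1, Remark 2.2 and Theorem 3.1]{BS}. Its second part rests on the isotopy extension theorem of Edwards and Kirby \cite{EK}.

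\begin{theorem}[Barge--S\'anchez-Gabites]\label{thm:BS}
Let $H_\lambda:U\longrightarrow U$ be a continuous family of embeddings, with $\lambda$ in a compact interval. Suppose that all their images lie in the interior of a compact set $\Omega'\subseteq U$, and let $K_\lambda$ be the attractor of $H_\lambda|_{\Omega'}$.
\begin{itemize}
\item[(i)] The completion $\hat U_\lambda$ is a manifold without boundary that contains $U$ as an open set. The map $H_\lambda$ extends to a homeomorphism $\hat H_\lambda$ of $\hat U_\lambda$ whose global attractor is $K_\lambda$.
\item[(ii)] For any fixed $\lambda_0$ there are homeomorphisms $\hat U_{\lambda_0}\longrightarrow\hat U_\lambda$, equal to the identity on $\Omega'$, which conjugate the $\hat H_\lambda$ to a continuous family of homeomorphisms of $\hat U_{\lambda_0}$.
\end{itemize}
\end{theorem}

\begin{example}\label{ex:linear}
Let $H$ be the restriction of an invertible linear contraction $L$ to a neighbourhood $U$ of the origin in $\R^n$. Sending a point $x$ of the $i$th copy of $U$ to $L^{-i}x$ identifies $\hat U$ with $\R^n$.
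\end{example}

The hypothesis that we impose on the infinite-dimensional system goes back to \cite{MP,Mane}.

\begin{definition}\label{def:cover}
A map $f$ between subsets of a Banach space has the \emph{covering property} with ratio $\theta$ and constant $M$ if, for every $r>0$, the image of every set of diameter at most $r$ is covered by $M$ sets of diameter at most $\theta r$.
\end{definition}

\begin{example}\label{ex:smoothing}
Suppose that $\|f(x)-f(y)\|_{X_1}\leq c\|x-y\|_X$, where $X_1$ is compactly embedded in $X$. The image of a set of diameter at most $r$ lies in a translate of $cr$ times the unit ball of $X_1$. That ball is totally bounded in $X$, so $f$ has the covering property with any ratio. If one adds to $f$ a map with Lipschitz constant $\eta$, the sum has the property with any ratio greater than $\eta$.
\end{example}

If $f:P\longrightarrow P$ has the covering property with $\theta<1$, then $K=f^k(K)$ is covered by $M^k$ sets of diameter at most $\theta^k\operatorname{diam}P$. Therefore $K$ has finite Hausdorff dimension, and so does any Lipschitz image of it. Recall that the Hausdorff dimension bounds the topological dimension \cite[Chapter VII]{HW}.

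\section{Collapsing a trapping region to finite dimension}\label{sec:collapse}

In this section $C$ is a compact convex subset of a Banach space, $P\subseteq C$ is compact, and $F:P\longrightarrow P$ is a continuous map with attractor $K$. We measure the proximity to $K$ by an integer, the level, which $F$ raises by two. We then find a map with finite-dimensional range that lowers it by at most one.

\begin{theorem}\label{thm:collapse}
Suppose that $F$ has the covering property with ratio $2^{-12}$. For every $\varepsilon>0$ there exist a function $\lev:P\longrightarrow\{0,1,\ldots,\infty\}$, a continuous map $\rho:P\longrightarrow C$ and an integer $Q$ such that:
\begin{itemize}
\item[(i)] $\lev(x_i)\to\infty$ if and only if $\dist(x_i,K)\to0$;
\item[(ii)] $\lev(F(x))\geq\lev(x)+2$ for every $x\in P$;
\item[(iii)] $\rho$ is the identity on $K$ and moves no point by more than $\varepsilon$;
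\item[(iv)] $\rho(P)$ lies in the union of $K$ and countably many convex hulls of at most $2Q$ points each;
\item[(v)] if $y,z\in P$ and $\|z-y\|\leq\|\rho(y)-y\|$, then $\lev(z)\geq\lev(y)-1$.
\end{itemize}
\end{theorem}

The proof uses coverings whose members have very different sizes. In this it resembles the bounds on Urysohn width in terms of Hausdorff content \cite{LLNR,Pap}. What has to be added is compatibility with the dynamics at all scales at once, and we obtain it from a system of weights.

Let $M$ be the constant in the covering property and put $r_j=16^{-j}\varepsilon/3$ for $j\in\mathbb Z$. Cover $P$ by $N$ subsets of diameter at most $r_0$. Choose an integer $m$ with
\[
16^m>3N,\qquad 16^m\geq27M,
\]
and set $Q=3\cdot16^m$.

We define a countable family of subsets of $P$, called \emph{cells}. Each has an \emph{order} $j\in\mathbb Z$ and a positive \emph{weight}, and a cell of order $j$ has diameter at most $r_j$. The $N$ sets just chosen are cells of order $0$ and weight $1$. Every cell $E$, of order $j$ and weight $w$, gives rise to the following new cells:
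\begin{itemize}
\item its \emph{enlargement}, formed by the points of $P$ at distance at most $7r_j$ from some point of $E$, with order $j-1$ and weight $w/Q$;
\item its \emph{successors}, which are $M$ sets of diameter at most $r_{j+3}$ whose union is $F(E)$, each with order $j+3$ and weight $Q^2w$.
\end{itemize}
The enlargement has diameter at most $15r_j<r_{j-1}$, and the successors exist because $r_{j+3}=2^{-12}r_j$. Cells with different ancestries are regarded as different, even if they coincide as sets.

Let $\Phi_j(x)$ be the total weight of the cells of order $j$ that contain $x$.

\begin{lemma}\label{lem:weights}
The functions $\Phi_j$ have the following properties.
\begin{itemize}
\item[(a)] $\Phi_j<16^{(j+1)m}$. In particular, if $\ell\geq0$ and $\Phi_j(x)\geq Q^\ell$, then $j\geq\ell$.
\item[(b)] $\Phi_{j+3}(F(x))\geq Q^2\Phi_j(x)$.
\item[(c)] If $x_1,\ldots,x_s\in P$ are at mutual distances greater than $r_j$ and all lie within $7r_j$ of $y\in P$, then
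\[
\Phi_{j-1}(y)\geq Q^{-1}\sum_{i=1}^s\Phi_j(x_i).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Assign the mass $16^{-jm}w$ to a cell of order $j$ and weight $w$. The enlargement of a cell has $16^m/Q=1/3$ times its mass. Its successors together have $MQ^216^{-3m}=9M\,16^{-m}\leq1/3$ times its mass. Summing over the generations, the total mass is at most $N\sum_{k\geq0}(2/3)^k=3N<16^m$. This proves (a).

A cell containing $x$ has a successor containing $F(x)$, which gives (b). In (c), a cell of order $j$ contains at most one of the $x_i$, and if it contains one, then its enlargement contains $y$.
\end{proof}

\begin{lemma}\label{lem:deep}
Every neighbourhood of $K$ contains all the cells of sufficiently large order.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be the closure of the union of the cells of order at least $j$, and put $\Lambda=\bigcap_j\Lambda_j$. A cell of order $j\geq1$ arises from a successor of order at least $j$ through a possibly empty run of enlargements. So each of its points lies within
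\[
7(r_{j+1}+r_{j+2}+\cdots)<r_j
\]
of $F(\Lambda_{j-3})$. By compactness $\Lambda\subseteq F(\Lambda)$, whence $\Lambda\subseteq K$. The lemma follows, again by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
For $\ell\geq0$ define
\[
G_\ell=\{x\in P:\Phi_j(x)\geq Q^\ell\text{ for some }j\},\qquad \lev(x)=\sup\{\ell:x\in G_\ell\}.
\]
These sets decrease and $G_0=P$. We also put $G_{-1}=P$. For $x\in G_\ell$ let $j_\ell(x)$ be the least $j$ with $\Phi_j(x)\geq Q^\ell$. By Lemma~\ref{lem:weights}(a) it exists and is at least $\ell$.

Property (ii) is Lemma~\ref{lem:weights}(b). By Lemma~\ref{lem:deep}, every neighbourhood of $K$ contains $G_\ell$ for large $\ell$. On the other hand $K\subseteq F^{\ell+1}(P)$, so $\Phi_{3\ell+3}\geq Q^{2\ell+2}$ on $K$. Lemma~\ref{lem:weights}(c) with $s=1$ then gives $\Phi_{3\ell+2}\geq Q^\ell$ on a neighbourhood of $K$ in $P$. This proves (i). It also shows that \emph{$j_\ell$ is bounded on $G_\ell$}: it is at most $3\ell+2$ on that neighbourhood, and by Lemma~\ref{lem:deep} the cells that meet its complement have bounded order.

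Fix $\ell\geq0$. For each $j$ choose a maximal set
\[
X_{\ell,j}\subseteq\{x\in G_\ell:j_\ell(x)=j\}
\]
of points at mutual distances greater than $r_j$. These sets are finite, and only finitely many are nonempty. To each $x\in X_{\ell,j}$ attach the open ball in $P$ with centre $x$ and radius $2r_j$. We say that it has level $\ell$ and order $j$. Let $O_\ell$ be the union of the balls of level $\ell$. The concentric closed balls of half the radius cover $G_\ell$, by maximality. Together with Lemma~\ref{lem:weights}(c), this gives
\begin{equation}\label{eq:nested}
\overline{G_\ell}\subseteq O_\ell\subseteq G_{\ell-1}.
\end{equation}

Let $x\in X_{\ell,j}$, and let $s$ be the number of points of $X_{\ell,j}$ within $7r_j$ of $x$. By Lemma~\ref{lem:weights}(c) and the minimality of $j=j_\ell(x)$,
\[
sQ^{\ell-1}\leq\Phi_{j-1}(x)<Q^\ell.
\]
Hence $s<Q$. So $X_{\ell,j}$ can be coloured greedily with $Q$ colours in such a way that distinct points of the same colour are more than $7r_j$ apart. We use the same $Q$ colours for all $j$ and give each ball the colour of its centre.

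Balls of many different orders may still overlap. We merge them by a device familiar from the theory of the Nagata dimension \cite{LS}. Consider the balls of a fixed level and colour, and the graph in which two of them are adjacent when they intersect. A \emph{cluster} is the union of the balls in one component of this graph.
\smallskip

\emph{Claim.} A cluster has only one ball of least order. If this ball has order $j$ and centre $v$, the cluster lies within $3r_j$ of $v$.

\emph{Proof of claim.} We prove the same statement for the clusters formed using only the balls of order at least $j$, by descending induction on $j$. For large $j$ there are no such balls. By the inductive hypothesis, the clusters formed from the orders greater than $j$ have diameter at most $6r_{j+1}<r_j$. Two different balls of order $j$ are more than $3r_j$ apart, so they do not meet and no old cluster meets both. A new cluster is therefore either an old one, or a single ball of order $j$ together with the old clusters that meet it. This proves the claim.
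\smallskip

From each cluster of level $\ell$ remove $\overline{G_{\ell+1}}$. We obtain an open set $Y$, to which we attach the level $\ell_Y=\ell$ and the point $v_Y$ and order $j_Y\geq\ell_Y$ given by the claim. Thus
\begin{equation}\label{eq:Y}
\Phi_{j_Y}(v_Y)\geq Q^{\ell_Y},\qquad \|y-v_Y\|\leq3r_{j_Y}\quad\text{for }y\in Y.
\end{equation}
The sets $Y$ cover $P\setminus K$: given $y\notin K$, take the largest $\ell$ with $y\in\overline{G_\ell}$ and apply \eqref{eq:nested}. By the same inclusions,
\begin{equation}\label{eq:levels}
\lev(y)\leq\ell_Y\leq\lev(y)+1\quad\text{for }y\in Y.
\end{equation}
Hence the $Y$ miss $K$ and form a locally finite covering of $P\setminus K$. Clusters of the same level and colour are disjoint, so no point belongs to more than $2Q$ of the $Y$.

Take a partition of unity $\{\varphi_Y\}$ on $P\setminus K$ subordinate to this covering, and set
\[
\rho(y)=\sum_Y\varphi_Y(y)\,v_Y\quad\text{for }y\notin K,\qquad\rho(y)=y\quad\text{for }y\in K.
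\]
Then $\rho(P)\subseteq C$ and (iv) holds. For $y\notin K$, choose among the sets containing $y$ one, $Y$, for which $j_Y$ is least. By \eqref{eq:Y} and \eqref{eq:levels},
\[
\|\rho(y)-y\|\leq3r_{j_Y}\leq3r_{\lev(y)}\leq\varepsilon.
\]
This gives (iii) and, in view of (i), the continuity of $\rho$ at the points of $K$. Finally, if $z\in P$ and $\|z-y\|\leq\|\rho(y)-y\|$, then $\|z-v_Y\|\leq6r_{j_Y}$. By Lemma~\ref{lem:weights}(c) we have $z\in G_{\ell_Y-1}$, so $\lev(z)\geq\lev(y)-1$. For $y\in K$ property (v) is trivial.
\end{proof}

\section{Exact models and their continuation}\label{sec:models}

We can now state the main result. A single map is covered by taking a constant family.

\begin{theorem}\label{thm:main}
Let $C$ be a compact convex subset of a Banach space and $P\subseteq C$ a nonempty compact set. Let $f_\lambda:P\longrightarrow\inte_CP$, $\lambda\in[0,1]$, be continuous maps with attractors $K_\lambda$. Assume that:
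\begin{itemize}
\item[(a)] the $f_\lambda$ have the covering property with ratio $10^{-4}$ and a common constant $M$;
\item[(b)] for some $L$, $\|f_\lambda(x)-f_\mu(x)\|\leq L|\lambda-\mu|$ for all $x,\lambda,\mu$;
\item[(c)] each $f_\lambda$ is injective on $K_\lambda$.
\end{itemize}
Then there exist a finite-dimensional manifold $W$ without boundary, an embedding $e:\bigcup_\lambda K_\lambda\longrightarrow W$ and a continuous family of homeomorphisms $H_\lambda$ of $W$ such that, for every $\lambda$, the global attractor of $H_\lambda$ is $e(K_\lambda)$ and
\[
H_\lambda\circ e=e\circ f_\lambda\quad\text{on }K_\lambda.
\]
If $P=C$, one can take $W=\R^n$.
\end{theorem}

The argument uses an elementary lemma, whose proof we postpone.

\begin{lemma}\label{lem:gamma}
Let $u$ and $\Delta$ be nonnegative continuous functions on a nonempty compact space, with $u=0$ wherever $\Delta=0$. For every $\delta>0$ there is a locally Lipschitz homeomorphism $\gamma$ of $[0,\infty)$ such that $\gamma(s)\leq\delta s$ and $\gamma\circ u\leq\Delta$.
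\end{lemma}

By the \emph{radial map with profile $\gamma$} we mean the homeomorphism $y\mapsto\gamma(|y|)\,y/|y|$ of $\R^p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $I=[0,1]$. Give $C\times I$ the maximum norm and let $\pr$ be its projection onto $C$. The map $F(x,\lambda)=(f_\lambda(x),\lambda)$ of $P\times I$ is continuous, and its attractor is $K=\bigcup_\lambda K_\lambda\times\{\lambda\}$.

This map has the covering property with ratio $\theta=2^{-12}$. Indeed, let $E$ have diameter at most $r$. Cut it into $4\theta^{-1}\lceil L+1\rceil$ pieces, on each of which $\lambda$ varies by at most $\theta r/(4(L+1))$. If $\mu$ is a parameter value occurring in a piece, the projection of the image of that piece lies within $\theta r/4$ of $f_\mu(\pr E)$. Since $10^{-4}<\theta/2$, the image is covered by $M$ sets of diameter at most $\theta r$.
\smallskip

\emph{Step 1: a map with finite-dimensional range.} Choose $\varepsilon>0$ such that every point of $C$ within $\varepsilon$ of $\bigcup_\lambda f_\lambda(P)$ lies in $\inte_CP$. Apply Theorem~\ref{thm:collapse} to $F$ and define
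\[
g_\lambda(x)=\pr\rho(f_\lambda(x),\lambda),\qquad G(x,\lambda)=(g_\lambda(x),\lambda).
\]
The set $Z=\bigcup_\lambda g_\lambda(P)$ is compact and contained in $\inte_CP$, and $G=F$ on $K$. Moreover $\|G-F\|\leq\|\rho\circ F-F\|$ at every point. By (ii) and (v) of Theorem~\ref{thm:collapse},
\[
\lev\circ\,G\geq\lev+1.
\]
Hence, by (i), the attractor of $G$ is still $K$.

By (iv), $Z$ lies in the union of $\pr K$ and countably many compact convex sets of dimension less than $2Q$. We saw in Section~\ref{sec:prelim} that $\pr K$ has finite dimension. The countable sum theorem shows that $Z$ has finite dimension, so there is an embedding $e:Z\longrightarrow\R^p$ \cite[Chapters III and V]{HW}. We take $p$ even. Notice that $\pr K\subseteq Z$.
\smallskip

\emph{Step 2: a map on a region of $\R^p$.} By Dugundji's extension theorem \cite[\S7]{Deim}, the inverse of $e$ extends to a continuous map $\iota:\R^p\longrightarrow C$. On $\iota^{-1}(P)$, which is a neighbourhood of $e(Z)$, define
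\[
h_\lambda=e\circ g_\lambda\circ\iota.
\]
Put $K'=\{(e(a),\lambda):(a,\lambda)\in K\}$. By (c), the map $(x,\lambda)\mapsto(h_\lambda(x),\lambda)$ restricts to a homeomorphism of $K'$. Tietze's theorem provides a bounded continuous map $(x,\lambda)\mapsto b_\lambda(x)$ from $\R^p\times I$ to $\R^p$ such that
\begin{equation}\label{eq:back}
b_\lambda(h_\lambda(x))=x\quad\text{for }(x,\lambda)\in K'.
\end{equation}

Choose $R\geq2$ such that $e$ and all the $b_\lambda$ are bounded by $R-1$. Let $D\subseteq\iota^{-1}(P)$ be a compact neighbourhood of $e(Z)$ contained in the ball $\{|x|\leq R\}$. When $P=C$, let $D$ be that whole ball. Since $h_\lambda^k=e\circ g_\lambda^k\circ\iota$ for $k\geq1$, the attractor of $(x,\lambda)\mapsto(h_\lambda(x),\lambda)$ on $D\times I$ is $K'$. Let $V$ be a function on $D\times I$ as in Lemma~\ref{lem:lyap}, and write $V_\lambda=V(\cdot,\lambda)$.
\smallskip

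\emph{Step 3: an embedding.} We make $h_\lambda$ injective by storing the lost information in a second factor. This is a variant of Klee's trick \cite{Klee}, which is also used in \cite{RS}. Fix $0<\delta<1/(2R)$ such that the closed $\delta$-neighbourhood of $e(Z)$ lies in $\inte D$. On $\Omega=D\times\{y\in\R^p:|y|\leq1\}$ define $H_\lambda(x,y)=(x',y')$ by
\begin{equation}\label{eq:H}
x'=h_\lambda(x)+c_1(y),\qquad y'=c_2\bigl(x-b_\lambda(x')\bigr).
\end{equation}
Here $c_1$ and $c_2$ are radial maps whose profiles, to be chosen below, satisfy $\gamma_i(s)\leq\delta s$. Then $H_\lambda(\Omega)\subseteq\inte\Omega$. The map $H_\lambda$ is injective, because the second equation determines $x$ from $(x',y')$ and the first one then determines $y$. By \eqref{eq:back}, $H_\lambda(x,0)=(h_\lambda(x),0)$ for $(x,\lambda)\in K'$.

First apply Lemma~\ref{lem:gamma} on $D\times D\times I$ to obtain $\gamma_1$ with
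\[
\gamma_1\bigl(4|V_\lambda(x_1)-V_\lambda(x_2)|\bigr)\leq|x_1-x_2|.
\]
This fixes $x'$. Since $|x'-h_\lambda(x)|=\gamma_1(|y|)$, we get
\[
V_\lambda(x')\leq V_\lambda(h_\lambda(x))+\tfrac14|y|.
\]
Next consider on $\Omega\times I$ the functions
\[
u=|x-b_\lambda(x')|,\qquad\Delta=\tfrac14|y|+\tfrac12\bigl(V_\lambda(x)-V_\lambda(h_\lambda(x))\bigr).
\]
If $\Delta=0$, then $y=0$ and $(x,\lambda)\in K'$, so $u=0$ by \eqref{eq:back}. Lemma~\ref{lem:gamma} gives $\gamma_2$ such that $|y'|=\gamma_2(u)\leq\Delta$. Adding the two estimates,
\[
V_\lambda(x')+|y'|\leq V_\lambda(x)+|y|-\tfrac12|y|-\tfrac12\bigl(V_\lambda(x)-V_\lambda(h_\lambda(x))\bigr).
\]
Thus $V_\lambda(x)+|y|$ decreases strictly outside its zero set $e(K_\lambda)\times\{0\}$. By Lemma~\ref{lem:lyap}, this set is the attractor of $H_\lambda$. From now on we write $e$ for the embedding $a\mapsto(e(a),0)$.
\smallskip

\emph{Step 4: completion.} Let $U=\inte\Omega$, and let $\Omega'\subseteq U$ be a compact neighbourhood of $\bigcup_\lambda H_\lambda(\Omega)$. Theorem~\ref{thm:BS} turns the embeddings $H_\lambda|_U$ into a continuous family of homeomorphisms of the single manifold $W=\hat U_0$. They agree with the $H_\lambda$ on $\Omega'$ and have the sets $e(K_\lambda)$ as their global attractors. This proves the first assertion.

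Suppose now that $P=C$, so that $D$ is a ball centred at the origin. For $t\in[0,1]$, modify the formula \eqref{eq:H} for $H_0$ by replacing $h_0$ with $th_0$, $b_0$ with $tb_0$, and each $\gamma_i(s)$ with $t\gamma_i(s)+(1-t)\delta s$. For the same reasons as before, each resulting map embeds $\Omega$ in its interior. For $t=1$ it is $H_0$, and for $t=0$ it is the linear contraction $(x,y)\mapsto\delta(y,x)$. Theorem~\ref{thm:BS}(ii), applied to this family, and Example~\ref{ex:linear} show that $W$ is homeomorphic to $\R^{2p}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
Let $\gamma_0(s)$ be the minimum of $\Delta+\max\{s-u,0\}$ over the compact space. This function is $1$-Lipschitz, nondecreasing and unbounded, and $\gamma_0\circ u\leq\Delta$. It is positive for $s>0$, since $\Delta=0$ and $u\geq s$ cannot hold at the same point. Take $\gamma(s)=\min\{\delta s,\,s\gamma_0(s)/(1+s)\}$.
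\end{proof}

In applications the natural domain is a ball, which is not compact. The usual reduction for condensing maps takes care of this.

\begin{corollary}\label{cor:ball}
Let $B$ be a nonempty closed, bounded, convex subset of a Banach space, and let $f_\lambda:B\longrightarrow B$ be continuous maps that satisfy (a) and (b). Let $A_\lambda$ be the global attractor of $f_\lambda$, that is, the largest subset of $B$ with $f_\lambda(A_\lambda)=A_\lambda$. If each $f_\lambda$ is injective on $A_\lambda$, then the $f_\lambda$ have a continuous family of exact models on a single $\R^n$, with an embedding $e$ that does not depend on $\lambda$.
\end{corollary}

\begin{proof}
Put $B_0=B$ and let $B_{k+1}$ be the closed convex hull of $\bigcup_\lambda f_\lambda(B_k)$. These sets decrease and contain every $A_\lambda$. Kuratowski's measure of noncompactness $\alpha$ is unchanged by taking closed convex hulls \cite[\S7]{Deim}, so (a) and (b) give $\alpha(B_{k+1})\leq10^{-4}\alpha(B_k)$. Therefore $C=\bigcap_kB_k$ is nonempty, compact and convex. It is mapped into itself by each $f_\lambda$, with attractor $A_\lambda$. Apply Theorem~\ref{thm:main} with $P=C$.
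\end{proof}

\begin{remark}
(1) For a single map and $P=C$ one can take $\varepsilon$ so large that $N=1$. The proof then bounds $n$ by an absolute constant times $M$. This is much larger than the usual bound for the dimension of the attractor, which is proportional to $\log M$.

(2) We claim no regularity for the models beyond continuity.
\end{remark}

\section{The Navier--Stokes equations}\label{sec:NS}

Consider the Navier--Stokes equations with viscosity $\nu>0$, either on a two-dimensional torus with zero mean, or on a smooth bounded plane domain with the no-slip condition. In functional form they read
\[
u_t+\nu\mathsf Au+\mathsf B(u,u)=g.
\]
Let $\mathsf H$ and $\mathsf V$ be the usual spaces of divergence-free fields, with the $L^2$ norm $|\cdot|$ and the $H^1$ norm $\|\cdot\|$ respectively. The space $\mathsf V$ is compactly embedded in $\mathsf H$.

We use the following classical facts \cite{Temam,Rbook}. For $g\in\mathsf H$ the equations define a semiflow $S_g(t)$ on $\mathsf H$. It has a compact global attractor $A_g$, on which it is injective. For $g$ in a bounded set, every sufficiently large closed ball about the origin is positively invariant and contains $A_g$. For forces and initial data in bounded subsets of $\mathsf H$ and any $T>0$, the integrals $\int_0^T\|u\|^2$ and $\int_{T/2}^T|\mathsf Au|^2$ are bounded.

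\begin{corollary}\label{cor:NS}
For every $\nu>0$, $g\in\mathsf H$ and $T>0$ there exist an embedding $e:A_g\longrightarrow\R^n$ and a homeomorphism $H$ of $\R^n$ with global attractor $e(A_g)$, such that $H\circ e=e\circ S_g(T)$ on $A_g$. If $g$ ranges over a line segment, then $n$ and $e$ can be kept fixed and $H$ can be chosen to depend continuously on $g$.
\end{corollary}

\begin{proof}
Let $B$ be a large closed ball as above. Let $u$ and $v$ be solutions starting in $B$, with forces $g$ and $g'$ on the segment, and put $w=u-v$. Ladyzhenskaya's inequality gives
\[
\tfrac{d}{dt}|w|^2+\nu\|w\|^2\leq c\|v\|^2|w|^2+c|g-g'|^2.
\]
By Gronwall's lemma,
\begin{equation}\label{eq:energy}
|w(T)|^2+\int_0^T\|w\|^2\leq c\bigl(|w(0)|^2+|g-g'|^2\bigr),
\end{equation}
where the constants are uniform over $B$ and the segment. This proves (b).

Now let $g=g'$. Since $|\mathsf B(u,w)|+|\mathsf B(w,v)|\leq c(|\mathsf Au|+|\mathsf Av|)\|w\|$, pairing the equation for $w$ with $\mathsf Aw$ yields
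\[
\tfrac{d}{dt}\|w\|^2\leq c\bigl(|\mathsf Au|^2+|\mathsf Av|^2\bigr)\|w\|^2.
\]
By \eqref{eq:energy} there is $s\in[T/2,T]$ with $\|w(s)\|\leq c|w(0)|$. Integrating from $s$ to $T$ gives $\|w(T)\|\leq c|w(0)|$. Thus (a) holds by Example~\ref{ex:smoothing}, and Corollary~\ref{cor:ball} applies.
\end{proof}

In particular, however the attractor changes as the force is increased from $0$ to $g$, the same changes take place in the global attractor of a continuous family of homeomorphisms of a fixed Euclidean space.

\section{Exact models for semiflows}\label{sec:semi}

Let $S(t)$ be a continuous semiflow on a Banach space, with global attractor $A$. Suppose that $S(T)$ satisfies the hypotheses of Corollary~\ref{cor:ball} on some $B\supseteq A$. Then $S(t)$ restricts to a flow on $A$. By an \emph{observable} we mean a continuous map $o:A\longrightarrow\R^q$ for which there is a continuous map $\dot o:A\longrightarrow\R^q$ with
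\[
\tfrac{d}{dt}\,o(S(t)a)=\dot o(S(t)a).
\]
For the Navier--Stokes equations, any finite set of Fourier coefficients is an observable.

\begin{theorem}\label{thm:ode}
For any observable $o$ there is an ordinary differential equation on some $\R^n$, with a continuous right-hand side that is $T$-periodic in time, such that:
\begin{itemize}
\item[(i)] every initial value problem has a unique solution, defined for all $t\in\R$;
\item[(ii)] the period map is an exact model of $S(T)$, with an embedding $\bar e$;
\item[(iii)] the last $q$ coordinates of the solution that starts at $\bar e(a)$ at time $0$ are $o(S(t)a)$, for all $t\in\R$.
\end{itemize}
\end{theorem}

\begin{proof}
We return to the proof of Theorem~\ref{thm:main} with $P=C$, and drop the subscript $\lambda=0$. In this case $h$ and $b$ are defined on all of $\R^p$ and bounded by $R-1$. So \eqref{eq:H} defines a homeomorphism $H$ of $\R^{2p}$. Outside $\Omega$ it multiplies the quantity $\max\{|x|/R,|y|\}$ by at most
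\[
\max\{(R-1+\delta)/R,\;2\delta R\}<1.
\]
Every bounded set therefore enters $\Omega$, and $e(A)$ is the global attractor of $H$. (For global attractors this identifies the completed basin directly, without Theorem~\ref{thm:BS}.)

The map $H$ is obtained by applying in turn the five maps that send $(x,y)$ to
\[
(x,c_1(y)),\quad(x,y+h(x)),\quad(x-b(y),y),\quad(c_2(x),y),\quad(y,x).
\]
We check that each is the time-one map of a continuous time-dependent vector field whose solutions are unique in both directions. The second and third come from $\dot x=0,\ \dot y=h(x)$ and from $\dot x=-b(y),\ \dot y=0$, for which uniqueness is immediate. The fifth is a rotation, because $p$ is even.

For a radial map with profile $\gamma$, put $\gamma_s=(1-s)\,\mathrm{id}+s\gamma$ and consider the field
\[
(s,y)\longmapsto(\gamma-\mathrm{id})\bigl(\gamma_s^{-1}(|y|)\bigr)\,y/|y|,\qquad s\in[0,1].
\]
It is continuous, and it is locally Lipschitz in $y$ for $s<1$. The curves $s\mapsto\gamma_s(|y_0|)\,y_0/|y_0|$ are solutions, and their graphs partition $[0,1]\times\R^p$. Any solution agrees with one of them for $s<1$, and hence also for $s=1$.

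Run these five fields one after another during $[0,T]$, each reparametrized so that it vanishes at the ends of its time interval. Extend the result periodically. We obtain a continuous equation on $\R^{2p}$ that satisfies (i). Its solution operators $\Psi_t$, from time $0$ to time $t$, satisfy $\Psi_T=H$ and so $\Psi_{t+T}(e(a))=\Psi_t(e(S(T)a))$. Consequently the formula
\[
\Gamma\bigl(t,\Psi_t(e(a))\bigr)=o(S(t)a)+\dot o(S(t)a)
\]
defines a continuous map on a compact subset of $(\R/T\mathbb Z)\times\R^{2p}$. Extend it to a bounded continuous map on the whole of this space, and adjoin the equation
\[
\dot z=\Gamma(t,x,y)-z,\qquad z\in\R^q.
\]
Property (i) persists, because this equation is linear in $z$. With $\bar e(a)=(e(a),o(a))$, property (iii) holds by the choice of $\Gamma$.

The new period map sends every bounded set into a fixed compact set after finitely many iterations. Its global attractor therefore consists of the initial values of the solutions that are bounded on $\R$. For such a solution, $(x,y)=\Psi_t(e(a))$ for some $a\in A$. The difference $z(t)-o(S(t)a)$ is then a bounded solution of $\dot\zeta=-\zeta$, so it vanishes. The global attractor is thus $\bar e(A)$, which proves (ii).
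\end{proof}

The dependence on time is used to apply the collapse of Section~\ref{sec:collapse} only once per period. As the period tends to zero, the constant in the covering property grows, and with it our bound on the dimension. The method therefore leaves open the autonomous form of the problem.

\begin{question}
Is the flow on the global attractor of the two-dimensional Navier--Stokes equations conjugate to the flow on the global attractor of an autonomous ordinary differential equation in some $\R^n$?
\end{question}

\end{document}
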